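\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\adj}{adj}

\title{The 1-D acoustic reflection problem\\ for impedance of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibson expressed the impulse response of finitely many acoustic layers as an explicit delta train, and inverted this correspondence for generic layers. The present paper treats every medium whose log impedance has bounded variation; interfaces may be dense and need not be generic. It gives (i) an exact formula for the data, (ii) a characterization of all possible data, with inversion formulas, and (iii) a Lipschitz estimate for the inverse map that is independent of the number and thickness of the layers. Regarding (ii), a measure with no singular continuous part is the data of such a medium if and only if it is strictly passive, and it is a delta train if and only if the impedance varies by jumps alone. Purely singular data thus form a convex set, onto which the forward map is an analytic diffeomorphism. For singular continuous measures the passivity criterion is shown to be false, and an exact criterion is given in its place.
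\end{abstract}

\tableofcontents

\section{Introduction}

A plane pulse sent into a stack of homogeneous layers comes back as a train of echoes. In \cite{Gi12} Gibson computed every echo exactly, as a polynomial in the reflection coefficients, and recovered a generic stack from its echoes. He also found that the set of possible data is irregular, being assembled from pieces of many different dimensions. This leaves the question of which trains of echoes come from a layered medium at all. The question turns out to have a simple answer once infinitely many interfaces are admitted, and they must be admitted, since three echoes can already force a dense set of them. The results obtained below include:
\begin{itemize}
\item an exact formula for the response of any impedance of bounded variation;
\item a bijection between media that vary by jumps alone and strictly passive delta trains;
\item a description of the data of all media of bounded variation, together with a proof that passivity alone does not describe them;
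\item a global stability estimate with an explicit constant.
\end{itemize}
Section~\ref{sec-problem} sets up the problem, Section~\ref{sec-overview} describes the results, and Section~\ref{sec-lit} compares them with earlier work.

\subsection{Problem statement}\label{sec-problem}

Let depth $x$ be measured in two-way travel time, with source and receiver just above $x=0$. The acoustic impedance $\zeta(x)>0$ is right continuous, and constant for $x<0$. Particle velocity $u$ and pressure $P$ obey
\begin{equation}\label{wave}
\zeta u_t+2P_x=0,\qquad P_t+2\zeta u_x=0 .
\end{equation}
Fix a recording time $0<T<\infty$. Echoes received before time $T$ do not involve the medium at depths $x\ge T$, so put $\zeta=\zeta(T-)$ there. Write $\hat\nu(s)=\int e^{-st}\,d\nu(t)$ for the Laplace transform. For the solution of (\ref{wave}) that is purely downgoing in $x\geq T$, the transform of $u$ in $x<0$ is a multiple of
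\[
e^{-sx/2}+\widehat{G_R}(s)\,e^{sx/2}.
\]
This defines the impulse response $G_R$.

The only hypothesis on the medium is that $\log\zeta$ has bounded variation. Set
\begin{equation}\label{model}
\mu=-\tfrac12\,d\log\zeta,\qquad
r_x=\tanh\mu(\{x\})=\frac{\zeta(x-)-\zeta(x)}{\zeta(x-)+\zeta(x)},\qquad
R=R_c+\sum_x r_x\delta_x ,
\end{equation}
where $R_c$ is the continuous part of $\mu$. The reflectivity $R$ determines $\zeta/\zeta(0-)$. Accordingly, a \emph{model} on an interval is any finite real measure $R$ on that interval whose atoms $r_x$ lie in $(-1,1)$. The \emph{data} of a model on $[0,T)$ is the restriction $G$ of $G_R$ to $[0,T)$. The models of \cite{Gi12} are the finite sums $\sum R_n\delta_{\tau_0+\cdots+\tau_n}$.

\medskip
\noindent\fbox{\parbox{.96\textwidth}{
\textbf{Forward problem.} Express the data of an arbitrary model in terms of the model.\\[4pt]
\textbf{Inverse problem.} Decide whether a given finite real measure on $[0,T)$ is the data of a model, and if it is, find the model.}}
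\medskip

Here $T$ does not depend on the model. In \cite{Gi12} the recording stops at the unknown travel time to the last interface, which accounts for the examples of non-uniqueness given there.

The following conventions are used throughout. The Banach algebra of finite complex measures on $\real$, with the total variation norm $\|\cdot\|$, is denoted $\M$, and $\M(I)$ consists of the measures that live on (are concentrated on) $I$. Products and quotients of measures refer to convolution, and $\delta_0$ is also written $1$. The reflection of $\nu$ is $\tilde\nu(E)=\nu(-E)$, and $\nu|_I$ is its restriction to $I$. A \emph{delta train} is an atomic measure, with no condition on the location of the atoms. A locally finite measure living on $[0,\infty)$ is \emph{causal}. A causal measure with a nonzero atom at $0$ has a causal inverse: on any bounded interval the Neumann series converges in the norm weighted by $e^{-st}$, for large $s$.

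\subsection{Overview of main results}\label{sec-overview}

Theorem~\ref{thm-forward} solves the forward problem. It extends the main formula of \cite{Gi12} to all models, with step functions in the role of transit count vectors.

For the inverse problem, define the \emph{gain} of a measure $G$ on $[0,T)$ by
\[
\gamma(G)=\sup\bigl\{\|G*f\|_{L^2(0,T)}:\ f\in L^2(0,T),\ \|f\|_{L^2}\le1\bigr\}.
\]
Note that $\gamma(G)\le\sup_\omega|\hat G(i\omega)|\le\|G\|$. Call $G$ \emph{strictly passive} if $\gamma(G)<1$; that is, the energy returned by time $T$ is at most a fixed proper fraction of the energy sent in. The data of every model is strictly passive. The central result, Theorem~\ref{thm-main}, is the converse for measures with no singular continuous part. In particular,
\[
\{\text{atomic models on }[0,T)\}\ \longleftrightarrow\ \{\text{strictly passive delta trains on }[0,T)\}
\]
is an analytic diffeomorphism with an explicit inverse. Theorem~\ref{thm-halfline} is the analogue for infinite recording time.

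One would like strict passivity to characterize the data of all models. Theorem~\ref{thm-counter} shows that it does not, however small the gain. The correct statement is Theorem~\ref{thm-range}: the Marchenko equation must also be solvable in measures at each depth. No uniform bound on the solutions has to be assumed. Finally, Theorem~\ref{thm-stable} shows that the inverse map is Lipschitz, with a constant that depends only on the variation of $\log\zeta$.

\subsection{Related literature}\label{sec-lit}

The formula of \cite{Gi12} was developed in \cite{Gi14,Gi17}; its connection with automorphisms of the disk, used below, is due to Gibson \cite{Gi17}. Inverse scattering with finitely many jumps and a regular coefficient between them is studied in \cite{Gr,Gi22}. The recent abstract \cite{Waves} announces injectivity and an inversion formula for piecewise absolutely continuous impedance with finitely many jumps.

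The range of the forward map is well understood in two opposite cases. For absolutely continuous impedance there is Krein's theory of accelerants \cite{De,AHM05}. For jumps confined to a lattice there are Schur's algorithm and Baxter's theorem \cite{Ba}; see \cite{BB,AHM18,BG}. Theorems~\ref{thm-main} and \ref{thm-halfline} cover real coefficients of both kinds, together with arbitrary jump sets and mixtures. Zeng \cite{Ze} studies Dirac operators whose potentials are arbitrary measures, using the same iterated integrals as in Section~\ref{sec-transfer}; the Gelfand--Levitan conditions obtained there concern integrable kernels. Bessonov and Gubkin \cite{BG} prove a uniform two-sided stability estimate for square integrable potentials in exponentially weighted norms. Uniqueness in itself is not new, since it belongs to the Krein--de Branges theory \cite{Re}. That theory does not decide whether the coefficient has bounded variation or consists of jumps.

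Several tools are borrowed. The Marchenko equation and its use to recover impedance are classical \cite{Bu}, and its focusing solutions are used to extract local reflection coefficients in \cite{SWBS}. The first step of Lemma~\ref{lem-radius} is a case of the noncommutative Wiener lemma \cite{GKW,Bas}, proved here by a growth argument in the manner of Hulanicki \cite{Hu}. The counterexample adapts the Wiener--Pitt phenomenon \cite{WP}, by way of a theorem of Rudin \cite{Ru} and the Rudin--Shapiro construction.

\section{Solution to the forward problem}

\subsection{Key definitions: transit profile and amplitude measure}

\begin{defn}[Transit profile]
A \emph{transit sequence} is a list of integers $k_0=1,k_1,\dots,k_n=0$ with $k_j\geq1$ for $j<n$ and $k_j\ne k_{j-1}$ for $1\le j\le n$. Together with depths $0\le x_1<\dots<x_n$ it defines a \emph{transit profile}: the step function $k$ that jumps from $k_{j-1}$ to $k_j$ at $x_j$ and is otherwise constant. Its arrival time is
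\[
\langle k\rangle=\int_0^\infty k(x)\,dx=\sum_{j=1}^n(k_{j-1}-k_j)x_j .
\]
\end{defn}

\begin{defn}[Amplitude measure]
For $p,q\ge0$ define polynomials $c_{p,q}$ by
\[
\Bigl(\frac{r+z}{1+rz}\Bigr)^p=\sum_{q\ge0}c_{p,q}(r)z^q .
\]
Thus $c_{p,0}(r)=r^p$, and for $p,q\ge1$,
\begin{equation}\label{cpq}
c_{p,q}(r)=\sum_{j=1}^{\min\{p,q\}}\binom pj\binom{q-1}{j-1}(-r)^{q-j}r^{p-j}(1-r^2)^j .
\end{equation}
For $p\ne q$, the \emph{amplitude measure} of a model $R$ is
\[
c_{p,q}[R]=c_{p,q}'(0)R_c+\sum_xc_{p,q}(r_x)\delta_x .
\]
The \emph{weight} of a transit profile is $w(k)=\prod_{x\notin\{x_1,\dots,x_n\}}c_{k(x),k(x)}(r_x)$.
\end{defn}

These converge because $c_{p,p}(r)=1+O(r^2)$ and $r^{|p-q|}$ divides $c_{p,q}(r)$.

\subsection{Formula for the data in terms of the model}

\begin{thm}\label{thm-forward}
For every model $R$ on $[0,T)$,
\begin{equation}\label{forward}
G_R=\sum_{(k_0,\dots,k_n)}\ \int_{x_1<\dots<x_n}w(k)\,\delta_{\langle k\rangle}\ \prod_{j=1}^n c_{k_{j-1},k_j}[R](dx_j),
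\end{equation}
where the sum is over all transit sequences. On each bounded time interval the sum and integrals converge absolutely in total variation.
\end{thm}

The proof is given in Section~\ref{sec-proof}. Since $\langle k\rangle$ depends on every $x_j$ with a nonzero coefficient, any term of (\ref{forward}) that involves $R_c$ is a continuous measure. This gives the following.

\begin{cor}
The atomic part of $G_R$ is the response of the atomic part of $R$, and equals
\[
\sum_k\Bigl(\prod_xc_{k(x-),k(x+)}(r_x)\Bigr)\delta_{\langle k\rangle},
\]
summed over the transit profiles that jump only at atoms of $R$.
\end{cor}

For finitely many atoms this is \cite[Theorem~2.1]{Gi12}, by (\ref{cpq}).

\subsection{Transfer matrices}\label{sec-transfer}

For any $R\in\M$ put
\begin{equation}\label{peano}
M[R]=1+\sum_{n\ge1}\int_{x_1<\dots<x_n}N(x_1)\cdots N(x_n)\,dR(x_1)\cdots dR(x_n)
=\begin{pmatrix}a&\tilde b\\ b&\tilde a\end{pmatrix},
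\end{equation}
where $N(x)=\left(\begin{smallmatrix}0&\delta_{-x}\\ \delta_x&0\end{smallmatrix}\right)$. So $a$ collects the even terms, located at $-x_1+x_2-\dots+x_n$, and $b$ collects the odd terms, located at $x_1-x_2+\dots+x_n$. The $n$th term has norm at most $\|R\|^n/n!$, so $a$ and $b$ are entire functions of $R$ with values in $\M$.

\begin{prop}\label{prop-transfer}
Let $R$ be a finite measure on an interval $I$.
\begin{enumerate}
\item[(a)] The measure $a-1$ lives on $\{y-x: x,y\in I,\ x<y\}$, and $b$ lives on $I$. If $I$ has a largest point $t$, then $b(\{t\})=r_t$. Replacing $R$ by $\tilde R$ replaces $(a,b)$ by $(a,\tilde b)$.
\item[(b)] If $R'$ lives to the right of $I$, then $M[R+R']=M[R]M[R']$.
\item[(c)] $a\tilde a-b\tilde b=\Delta$, where $\Delta=\prod_x(1-r_x^2)$. If $R$ is a model, then
\[
\hat a(0)=\Delta^{1/2}\cosh\mu(I),\qquad \hat b(0)=\Delta^{1/2}\sinh\mu(I).
\]
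\item[(d)] If $R$ is a model on $[0,T)$, then $G_R=b/a$ and $|\widehat{G_R}(s)|\le\tanh\|\mu\|$ for $\operatorname{Re}s>0$. Hence the data has gain at most $\tanh\|\mu\|<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (b) can be read off from (\ref{peano}). Note that the even terms lie in $(0,x_n-x_1]$, and the odd terms with $n\geq3$ lie in $(x_1,x_n)$.

For (c), cut $I$ into finitely many points and intervals $J$ with $|R|(J)\le\eta$. By (b), the quantities $\det M$ and $\hat a(0)\pm\hat b(0)$ are multiplicative. A point contributes $1-r_x^2$ and $1\pm r_x$ respectively. An interval contributes $1+O(|R|(J)^2)$ and $1\pm R(J)+O(|R|(J)^2)$. As $\eta\to0$, the products tend to $\Delta$ and to $e^{\pm R_c(I)}\prod(1\pm r_x)=\Delta^{1/2}e^{\pm\mu(I)}$.

For (d), take Laplace transforms in (\ref{wave}) and set
\[
y=\bigl(e^{sx/2}(\zeta^{1/2}\hat u+\zeta^{-1/2}\hat P),\ e^{-sx/2}(\zeta^{1/2}\hat u-\zeta^{-1/2}\hat P)\bigr)^{\top}.
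\]
The functions $\hat u,\hat P$ are continuous in $x$. The product rule gives $dy=-\hat Ny\,dR_c$ off the jumps, and $y(x-)=(1-r_x^2)^{-1/2}(1+r_x\hat N(x))y(x)$ at a jump. After multiplication by $\prod_{x'>x}(1-r_{x'}^2)^{1/2}$ and a constant, $y$ therefore satisfies
\begin{equation}\label{volterra}
y(x)=\binom10+\int_{x'>x}\hat N(x')y(x')\,dR(x').
\end{equation}
Iteration gives $y=(\hat a,\hat b)^\top$ for $x<0$, where $y$ is also proportional to $(1,\widehat{G_R})^\top$. Thus $G_R=b/a$.

On the imaginary axis $|\hat a|^2-|\hat b|^2=\Delta$. Also $\|a\|\le\Delta^{1/2}\cosh\|\mu\|$, by (c) applied to $|R|$. So $|\hat b/\hat a|\le\tanh\|\mu\|$ on the axis. The functions $\hat a$ belonging to $\lambda R$, $0\le\lambda\le1$, form a continuous path in $H^\infty(\operatorname{Re}s>0)$ that starts at $1$ and consists of invertible elements of $L^\infty(i\real)$. The set of $\lambda$ for which the inverse lies in $H^\infty$ is open and closed. Hence $1/\hat a\in H^\infty$, and the bound holds in the half plane.
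\end{proof}

From now on $G_R$ means $b/a$ for any finite real measure $R$ on $[0,\infty)$. The bound in (d) holds, with the same proof, for all models on $[0,\infty)$.

An \emph{initial interval} is one of the form $[0,t)$ or $[0,t]$. Let $R$ live on an initial interval $I$. For a causal measure $H$ living to the right of $I$, put
\[
\Lambda(H)=\frac{b+\tilde aH}{a+\tilde bH}.
\]
The denominator is causal, with a unit atom at $0$. By (b) and (c), if $R'$ lives to the right of $I$, then
\begin{equation}\label{mobius}
G_{R+R'}=\Lambda(G_{R'}),\qquad
\Lambda(H)-\Lambda(H')=\frac{\Delta\,(H-H')}{(a+\tilde bH)(a+\tilde bH')}.
\end{equation}
In particular $G_{R+R'}=G_R$ on $I$.

\section{The inverse problem}

\subsection{The model-data correspondence}

Let $G$ be a finite real measure on $[0,T)$ and $I\subset[0,T)$ a nonempty initial interval. Define
\[
K_If=(Gf)|_I,\qquad K_I^*f=(\tilde Gf)|_I .
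\]
These operators act on $\M(I)$. They also act on $L^2(I)$, where they are mutually adjoint and have norm at most $\gamma(G)$. The Marchenko equation on $I$ is
\begin{equation}\label{marchenko}
\varphi-K_I^*K_I\varphi=\delta_0,\qquad \varphi\in\M(I)\text{ real}.
\end{equation}

\begin{thm}\label{thm-main}
A finite real measure $G$ on $[0,T)$ with no singular continuous part is the data of a model if and only if $\gamma(G)<1$. In that case:
\begin{enumerate}
\item[(a)] The model $R$ is unique and has no singular continuous part. It is atomic if and only if $G$ is a delta train, and then its atoms lie in the additive group generated by the arrival times.
\item[(b)] The series $\varphi_I=\sum_{n\ge0}(K_I^*K_I)^n\delta_0$ converges geometrically in total variation, and
\begin{equation}\label{inverse}
\frac{\zeta(t-)}{\zeta(0-)}=\frac{(\varphi_I-K_I\varphi_I)(I)}{(\varphi_I+K_I\varphi_I)(I)}\ \text{ for }I=[0,t),\qquad
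r_t=\frac{(K_I\varphi_I)(\{t\})}{\varphi_I(\{0\})}\ \text{ for }I=[0,t].
\end{equation}
\end{enumerate}
The forward map is a real-analytic diffeomorphism, in total variation, from the atomic models onto the convex set of delta trains with $\gamma<1$. The same holds for models and data with no singular continuous part.
\end{thm}

To state the general result, call a closed subspace $\B$ of the real measures in $\M$ a \emph{type} if it is closed under convolution and reflection, and contains every real measure in $\M$ that is absolutely continuous with respect to $|\nu|$ for some $\nu\in\B$. Examples are the atomic measures on a fixed subgroup of $\real$, the absolutely continuous measures, the continuous measures, and the measures with no singular continuous part.

\begin{thm}\label{thm-range}
A finite real measure $G$ on $[0,T)$ is the data of a model if and only if $\gamma(G)<1$ and (\ref{marchenko}) has a solution for $I=[0,t)$ whenever $0<t\le T$. In that case (\ref{marchenko}) has a unique solution $\varphi_I$ on every nonempty initial interval in $[0,T)$, and (\ref{inverse}) holds. The forward map is a real-analytic diffeomorphism from the set of all models onto an open set of real measures. For every type $\B$, a model belongs to $\B$ if and only if its data does.
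\end{thm}

\begin{thm}\label{thm-stable}
Let $R,R'$ be models on $[0,T)$ with data $G,G'$, and let $V=\|\mu\|$, $V'=\|\mu'\|$. Then
\begin{equation}\label{tv}
\|\mu-\mu'\|\le e^{V+V'}\|G-G'\|.
\end{equation}
Moreover, let $S(t)=G([0,t))$ and $S'(t)=G'([0,t))$ be the step responses, and suppose $\zeta(0-)=\zeta'(0-)$. Then for $1\le p\le\infty$,
\begin{equation}\label{lp}
\|\log\zeta-\log\zeta'\|_{L^p(0,T)}\le2\cosh(V+V')\,\|S-S'\|_{L^p(0,T)}.
\end{equation}
\end{thm}

For a single interface $G=(\tanh V)\delta_x$, so the ratio of the two norms in (\ref{tv}) tends to $\cosh^2V\ge e^{2V}/4$ as the two reflection coefficients approach each other. The exponential rate is thus optimal. Estimate (\ref{lp}) with $p<\infty$ tolerates errors in arrival times as well as in amplitudes.

\subsection{Focusing pairs}

Let $G$ be a finite real causal measure and $I$ a nonempty initial interval.

\begin{defn}[Focusing pair]
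Real measures $a,b\in\M(I)$ with $a(\{0\})=1$ are a \emph{focusing pair} for $G$ on $I$ if
\begin{equation}\label{gh}
g=aG-b\ \text{ lives to the right of }I,\qquad h=\tilde a-\tilde bG\ \text{ is causal}.
\end{equation}
Write $\Delta=h(\{0\})$.
\end{defn}

On reflecting $h$, one sees that (\ref{gh}) is equivalent to
\begin{equation}\label{equiv}
b=K_Ia,\qquad a-K_I^*K_Ia=\Delta\delta_0 .
\end{equation}

\begin{lem}\label{lem-pairs}
Let $I$ be bounded, and let $J$ be the half line to its right.
\begin{enumerate}
\item[(a)] If $R\in\M(I)$ is real and $G_R=G$ on $I$, then the entries $a,b$ of $M[R]$ are a focusing pair for $G$, with $\Delta=\prod(1-r_x^2)$.
\item[(b)] If $(a,b)$ and $(a',b')$ are focusing pairs on $I$ for $G$ and $G'$, and $D=G'-G$, then
\begin{equation}\label{wronskian}
ab'-a'b=(aa'D)|_I-(bb'\tilde D)|_J .
\end{equation}
\item[(c)] A focusing pair with $\Delta\ne0$ is the only focusing pair for $G$ on $I$.
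\item[(d)] Suppose $G$ lives on $[0,T)\supset I$. The operator $K_{d}$, formed like $K_I$ from the atomic part of $G$, has norm at most $\gamma(G)$ on $\ell^2(I)$. If $\gamma(G)<1$, then every focusing pair has $\Delta>0$, and every solution of (\ref{marchenko}) has $\varphi(\{0\})>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The measure $g=a(G-G_R)$ lives on $J$, so $\tilde bg$ lives on $(0,\infty)$. Also $ah=a\tilde a-b\tilde b-\tilde bg$. Now use Proposition~\ref{prop-transfer}(c).

(b) Substituting from (\ref{gh}) gives
\[
ab'-a'b=aa'D+(a'g-ag')=-bb'\tilde D+(b'\tilde h-b\tilde h').
\]
The first bracket vanishes on $I$, the second vanishes on $J$, and the left side is causal.

(c) Let $(a',b')$ be a second pair for $G$. Then $\tilde aa'-\tilde bb'=a'h+\tilde bg'$ is causal, with atom $\Delta$ at $0$. Exchanging the pairs and reflecting shows that the same measure lives on $(-\infty,0]$. Hence $\tilde aa'-\tilde bb'=\Delta$, and in particular $a\tilde a-b\tilde b=\Delta$. By (b), $ab'=a'b$. Therefore $\Delta a=a(\tilde aa'-\tilde bb')=\Delta a'$. So $a'=a$, and then $b'=b$.

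(d) Let $f_1,f_2$ be finitely supported in $I$. Replace each $\delta_x$ in them by $\varepsilon^{-1/2}\chi_{[x,x+\varepsilon]}$. For small $\varepsilon$ this takes $\ell^2$ norms to $L^2(0,T)$ norms. As $\varepsilon\to0$, the form $\langle G*f_1,f_2\rangle$ tends to $\sum f_1(x)f_2(y)G(\{y-x\})$, by dominated convergence. This proves the bound.

Passing to atomic parts commutes with convolution and restriction. So if $f-K_I^*K_If=c\delta_0$, the atomic part $f_d$ satisfies $f_d-K_d^*K_df_d=c\delta_0$, and
\[
c\,f(\{0\})=\|f_d\|_{\ell^2}^2-\|K_df_d\|_{\ell^2}^2\ge(1-\gamma(G)^2)\|f_d\|_{\ell^2}^2 .
\]
Apply this with $(f,c)=(a,\Delta)$ and with $(f,c)=(\varphi,1)$. In both cases $f_d\neq0$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
For $0\le t\le T$, let $\alpha_t,\beta_t$ be the measures $\Delta^{-1/2}a$, $\Delta^{-1/2}b$ belonging to $R|_{[0,t)}$. Let $\alpha_t^\#,\beta_t^\#$ be those belonging to $|R|$ restricted to $[0,t)$. By Proposition~\ref{prop-transfer}(c), $\|\alpha_T^\#\|=\cosh V$ and $\|\beta_T^\#\|=\sinh V$. Use primes for $R'$, and put $D=G'-G$ and $m(t)=(\mu'-\mu)([0,t))$. Taking total masses in (\ref{wronskian}) gives
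\begin{equation}\label{sinh}
\sinh m(t)=(\alpha_t\alpha_t'D)\bigl((-\infty,t)\bigr)-(\beta_t\beta_t'\tilde D)\bigl([t,\infty)\bigr).
\end{equation}

Say that a family $\nu_t$ is \emph{controlled} by positive measures $\nu_t^\#$ if $|\nu_0|\le\nu_0^\#$ and $|\nu_{t'}-\nu_t|\le\nu_{t'}^\#-\nu_t^\#$ for $t<t'$. Then $t\mapsto\nu_t(\real)$ has variation at most $\|\nu_T^\#\|$. Control is preserved by convolution of families and by restriction to $(-\infty,t)$. The regions of integration in (\ref{peano}) and the factor $\Delta^{-1/2}$ increase with $t$, so $\alpha_t,\beta_t$ are controlled by $\alpha_t^\#,\beta_t^\#$.

Write the last term of (\ref{sinh}) as the mass of $\real$ minus the mass of $(-\infty,t)$. It follows that $\sinh m$ has variation at most
\[
(\cosh V\cosh V'+2\sinh V\sinh V')\,\|D\|\le e^{V+V'}\|D\|.
\]
The inverse of $\sinh$ is $1$-Lipschitz, and the variation of $m$ is $\|\mu-\mu'\|$. This proves (\ref{tv}).

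The two terms on the right of (\ref{sinh}) are also
\[
\int D([0,t-y))\,d(\alpha_t\alpha_t')(y)\qquad\text{and}\qquad\int D([0,y-t])\,d(\beta_t\beta_t')(y),
\]
and $y-t<T$ in the second integral. Dominate the integrating measures by $\alpha_T^\#\alpha_T'^\#$ and $\beta_T^\#\beta_T'^\#$. Minkowski's inequality gives $\|m\|_{L^p}\le\cosh(V+V')\|S-S'\|_{L^p}$, which is (\ref{lp}).
\end{proof}

\subsection{Layer stripping from above and from below}

The first lemma inverts weak data, with a threshold that does not depend on the interval.

\begin{lem}\label{lem-thin}
There is an absolute constant $\rho>0$ with the following property. Let $J$ be any interval, bounded or not, and put $\Phi_J(R)=(b/a)|_J$ for $R\in\M(J)$ with $\|R\|<1$. Then there is an analytic map $\Psi_J$, from the real measures on $J$ of norm less than $\rho$ to those of norm less than $1/2$, with $\Phi_J(\Psi_J(H))=H$. It preserves every type. If $R$ is real and $\|R\|<\rho/2$, then $\|\Phi_J(R)\|<\rho$ and $\Psi_J(\Phi_J(R))=R$.
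\end{lem}

\begin{proof}
For $\|R\|<1$ one has $\|a-1\|\le\cosh1-1<1$. So $\Phi_J$ is holomorphic there, and $\Phi_J(R)=R+O(\|R\|^3)$ uniformly in $J$. By Cauchy's estimates there is an absolute $\rho<1/4$ such that $\Phi_J-\mathrm{id}$ is $\frac12$-Lipschitz on the ball of radius $2\rho$. Define $\Psi_J(H)$ as the limit of the iteration $R\mapsto H+R-\Phi_J(R)$, started at $0$.

Each term of (\ref{peano}) is absolutely continuous with respect to a convolution of copies of $|R|$ and $|\tilde R|$. So $R\in\B$ implies $a-1\in\B$ and $b\in\B$. Hence $\Phi_J$ and the iteration preserve $\B$.
\end{proof}

Now let $R$ be a model on a bounded initial interval $I$, with $G_R=G$ on $I$. The empty interval is allowed, with $a=1$ and $b=0$. With $g,h$ as in (\ref{gh}), define the \emph{stripped data}
\[
H=g/h .
\]
It lives to the right of $I$, and $\Lambda(H)=G$, because $ah+\tilde bg=\Delta$ and $bh+\tilde ag=\Delta G$. Let $R'$ live on an interval $J$ adjoining $I$ on the right. By (\ref{mobius}),
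\begin{equation}\label{strip}
G_{R+R'}=G\text{ on }I\cup J\iff G_{R'}=H\text{ on }J .
\end{equation}
If $R$ and $G$ belong to a type $\B$, then so do $g$ and $h-\Delta=-(\tilde bG)|_{(0,\infty)}$. Hence so does the restriction of $H$ to any bounded interval.

\begin{lem}[From above]\label{lem-above}
Let $G$ live on $[0,T)$, with $\gamma(G)<1$. Let $0\le t<T$, and let $R$ be a model on $[0,t)$ with $G_R=G$ there. Then $R$ extends to a model with the same property on $[0,t')$, for some $t'>t$. If $R,G\in\B$, the extension lies in $\B$.
\end{lem}

\begin{proof}
Put $r=H(\{t\})$. By (\ref{strip}), the response of $R+r\delta_t$ agrees with $G$ on $[0,t]$. Lemma~\ref{lem-pairs}(a),(d) gives $\Delta(1-r^2)>0$, where $\Delta>0$ belongs to $R$. So $|r|<1$, and $R+r\delta_t$ is a model. Its stripped data $H_1$ lives on $(t,\infty)$, so $\|H_1|_J\|<\rho$ for a short interval $J=(t,t')$. By (\ref{strip}), the model $R+r\delta_t+\Psi_J(H_1|_J)$ has the required properties.
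\end{proof}

Stripping from above might stall, with the variation of the model becoming infinite at some depth. The next lemma excludes this by treating the last layers from the other side.

\begin{lem}[From below]\label{lem-below}
Let $0<t_*\le\infty$, and let $(a,b)$ be a focusing pair for $G$ on $I=[0,t_*)$. If $t_*=\infty$, so that $g=0$, assume also that the causal measure $1/a$ is finite. Suppose that for each $t<t_*$ some model on $[0,t)$ has response equal to $G$ on $[0,t)$. Then some model on $I$ has response equal to $G$ on $I$.
\end{lem}

\begin{proof}
The measure $F=\tilde b/a$ lives on $(-t_*,\infty)$ and is finite on $(-t_*,0]$. Choose $t\in(0,t_*)$ such that $F$ has variation less than $\rho$ on $-J$, where $J=[t,t_*)$. Let $R_2$ be the reflection of $\Psi_{-J}(F|_{-J})$. This is a model on $J$; write $M_2,a_2,b_2,\Delta_2$ for its transfer matrix, entries and determinant. By Proposition~\ref{prop-transfer}(a) and Lemma~\ref{lem-thin},
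\begin{equation}\label{match}
F-\tilde b_2/a_2\quad\text{lives on }(-t,\infty).
\end{equation}
Define $a_1,b_1$ by
\[
M=\begin{pmatrix}a&\tilde b\\ b&\tilde a\end{pmatrix},\qquad
M_1=MM_2^{-1}=\begin{pmatrix}a_1&\tilde b_1\\ b_1&\tilde a_1\end{pmatrix}.
\]
The claim is that $(a_1,b_1)$ is a focusing pair for $G$ on $[0,t)$.

First, $\Delta_2\tilde b_1=aa_2(F-\tilde b_2/a_2)$. So $b_1$ lives on $(-\infty,t)$, by (\ref{match}). Next, $a=a_1a_2+\tilde b_1b_2$, and $\tilde b_1b_2$ lives on $(0,\infty)$. So $a_1$ is causal and $a_1(\{0\})=1$.

Put $g_1=a_1G-b_1$ and $h_1=\tilde a_1-\tilde b_1G$. The adjugates satisfy $\Delta_2\adj M_1=M_2\adj M$. Applying this to $(1,G)^\top$ gives
\[
\Delta_2h_1=a_2h+\tilde b_2g,\qquad \Delta_2g_1=b_2h+\tilde a_2g .
\]
Here $h$ is causal, $g$ lives on $[t_*,\infty)$, $b_2$ lives on $[t,t_*)$, and $a_2$ lives on $[0,t_*-t)$. Hence $h_1$ is causal and $g_1$ lives on $[t,\infty)$. Consequently $b_1=a_1G-g_1$ is causal, and $a_1=\tilde h_1+b_1\tilde G$ lives on $(-\infty,t)$. This proves the claim.

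Let $R_1$ be the given model on $[0,t)$. By Lemma~\ref{lem-pairs}(a),(c), $M_1=M[R_1]$. Thus $M=M[R_1+R_2]$, and the response of $R_1+R_2$ is $b/a=G-g/a$. This equals $G$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
\emph{Necessity and inversion.} Let $G$ be the data of $R$. Then $\gamma(G)<1$ by Proposition~\ref{prop-transfer}(d). By Lemma~\ref{lem-pairs}(a) and (\ref{equiv}), the entries of $M[R|_I]$ give a solution $\varphi_I=a/\Delta$ of (\ref{marchenko}), with $K_I\varphi_I=b/\Delta$. Any solution is a positive multiple of the first member of a focusing pair, by Lemma~\ref{lem-pairs}(d). So the solution is unique, by Lemma~\ref{lem-pairs}(c). Formulas (\ref{inverse}) follow from Proposition~\ref{prop-transfer}(a),(c), and they show that the forward map is injective.

\emph{Sufficiency.} Let $\mathcal T$ be the set of $t\in[0,T]$ such that some model on $[0,t)$ has response $G$ on $[0,t)$. By (\ref{mobius}) it is an interval containing $0$. Let $t_*=\sup\mathcal T$; then $t_*>0$ by Lemma~\ref{lem-above}. A solution of (\ref{marchenko}) on $[0,t_*)$ yields a focusing pair, by Lemma~\ref{lem-pairs}(d). So $t_*\in\mathcal T$ by Lemma~\ref{lem-below}. Lemma~\ref{lem-above} now forces $t_*=T$.

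\emph{Types.} If $R\in\B$, then $a-1$ and $b$ lie in $\B$, and hence so does $G$. Conversely, let $G\in\B$, and let $t$ be the supremum of the $t'\le T$ with $R|_{[0,t')}\in\B$. Then $R|_{[0,t)}\in\B$, since $\B$ is closed. If $t<T$, Lemma~\ref{lem-above} and injectivity contradict the choice of $t$.

\emph{Analyticity.} The models form an open set of real measures, and the forward map is analytic on it. Fix a model $R_0$ with data $G_0$. Cut $[0,T)$ into finitely many consecutive pieces $J$, each either a point or an interval with $|R_0|(J)<\rho/2$. Given $G$, construct $R$ one piece at a time. Compute the stripped data $H$ from the part already constructed, and put $R|_J=H|_J$ if $J$ is a point and $R|_J=\Psi_J(H|_J)$ otherwise.

For $G=G_0$ this returns $R_0$, by (\ref{strip}) and Lemma~\ref{lem-thin}. Each step is analytic, and is valid under an open condition, namely $|H(J)|<1$ or $\|H|_J\|<\rho$. So the procedure defines an analytic inverse of the forward map near $G_0$.
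\end{proof}

\subsection{Data with no singular continuous part}

\begin{lem}\label{lem-radius}
If $G$ has no singular continuous part, then the spectral radius of $A=K_I^*K_I$ on $\M(I)$ is at most $\gamma(G)^2$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(G)$, and consider first $A_d=K_d^*K_d$. Given $\varepsilon>0$, split the atomic part of $G$ into finitely many atoms, at $y_1,\dots,y_\ell$, and a remainder of norm at most $\varepsilon$. Then $K_d$ is the sum of an operator $K_0$, coming from the $y_i$, and a series of truncated shifts whose coefficients have absolute sum at most $\varepsilon$. By Lemma~\ref{lem-pairs}(d), $K_0$ has norm at most $\gamma+\varepsilon$ on $\ell^2(I)$.

Expand $A_d^n\delta_x$ accordingly. Each term is a product of $2n$ factors applied to $\delta_x$, and is supported in a translate of $\{\sum n_iy_i:n_i\in\integer,\ |n_i|\le n\}$. This set has at most $(2n+1)^\ell$ points. So the total variation of each term is at most $(2n+1)^{\ell/2}$ times its $\ell^2$ norm. Summing,
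\[
\|A_d^n\delta_x\|\le(2n+1)^{\ell/2}(\gamma+2\varepsilon)^{2n}\qquad(x\in I).
\]
Since $A_d^nf=\int A_d^n\delta_x\,df(x)$, this bounds the norm of $A_d^n$ on $\M(I)$. Thus $A_d$ has spectral radius at most $\gamma^2$.

Let $|z|>\gamma^2$. By its Neumann series, $z-A_d$ is invertible on $\M(I)$, on the invariant subspace $L^1(I)$, and on the quotient. The operator $A-A_d$ maps $\M(I)$ into $L^1(I)$. It is compact on $L^1(I)$, because truncated convolution with an integrable function is compact on a bounded interval. So $z-A$ is Fredholm of index zero on $L^1(I)$. It is invertible on the dense subspace $L^2(I)$, so it has dense range, and it is therefore invertible on $L^1(I)$. On $\M(I)/L^1(I)$ it coincides with $z-A_d$. Hence it is invertible on $\M(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\gamma(G)<1$, then by Lemma~\ref{lem-radius} the series for $\varphi_I$ converges geometrically and solves (\ref{marchenko}). All the assertions now follow from Theorem~\ref{thm-range}, applied with the types listed before it.
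\end{proof}

\subsection{Infinite recording time}

\begin{thm}\label{thm-halfline}
The map $R\mapsto G_R$ is a bijection from the models on $[0,\infty)$ with no singular continuous part onto the finite real causal measures $G$ with no singular continuous part and with $\sup_\omega|\hat G(i\omega)|<1$. Atomic models correspond to delta trains.
\end{thm}

\begin{proof}
The proof uses the theorem of Wiener and Pitt \cite{WP}: if $\nu\in\M$ has no singular continuous part and $\inf_\omega|\hat\nu(i\omega)|>0$, then $\nu$ is invertible in $\M$. Injectivity and preservation of type follow from Theorem~\ref{thm-range} on each interval $[0,T)$.

Let $R$ be such a model. For $0\le\lambda\le1$, the entry $a$ belonging to $\lambda R$ has no singular continuous part, and $|\hat a|^2\ge\Delta>0$ on the imaginary axis. So it is invertible in $\M$. The set of $\lambda$ for which this inverse is causal is open and closed, and contains $0$. Hence $G_R$ is finite, and $|\widehat{G_R}|\le\tanh\|\mu\|$.

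Conversely, let $G$ be as stated. By Theorem~\ref{thm-main}, each $G|_{[0,t)}$ is the data of a model. By the Wiener--Pitt theorem, $G\tilde G$ has spectral radius less than $1$ in $\M$. So the power series for $\log(1-G\tilde G)$ converges. Its sum is real and symmetric, and can be written $c+L+\tilde L$, with $c$ a constant and $L$ living on $(0,\infty)$. Put $a=\exp(-L)$ and $b=aG$. Then $g=0$, and
\[
h=\tilde a(1-G\tilde G)=e^c\exp L
\]
is causal. So $(a,b)$ is a focusing pair on $[0,\infty)$, and $1/a$ is finite. Lemma~\ref{lem-below} supplies the model.
\end{proof}

\section{Examples}

\subsection{Three echoes and a dense set of interfaces}

The bijection of Theorem~\ref{thm-main} needs infinitely many layers even for finite delta trains.

\begin{example}
Let $\theta>1$ be irrational, $0<\varepsilon<1/3$ and $T>1+\theta$. Then $G=\varepsilon(\delta_0+\delta_1+\delta_\theta)$ is the data of an atomic model, and $r_t>0$ at every point $t\in\integer+\theta\integer$ of $[1+\theta,T)$.

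Indeed, $\gamma(G)\le3\varepsilon<1$, and every term in the series for $r_t$ in (\ref{inverse}) is nonnegative. The atom at $0$ allows steps of length zero. So $r_t>0$ as soon as $t$ can be joined to $0$ within $[0,t]$ by steps $\pm1,\pm\theta$. Let $z=m+n\theta\in[0,t]$. If $m,n\ge0$, descend directly to $0$. If $m<0<n$, add $1$ when $z+1\le t$, and otherwise subtract $\theta$. If $n<0<m$, add $\theta$ when $z+\theta\le t$, and otherwise subtract $1$. Since $t\ge1+\theta$, each move stays in $[0,t]$, and each lowers $|m|+|n|$.
\end{example}

\subsection{Failure of the passivity criterion}

\begin{thm}\label{thm-counter}
Every real measure on $[0,T)$ with $\|G\|<1$ is the data of a model. On the other hand, for every $m>1$ and $\varepsilon>0$ there is a real singular continuous measure $G$ on $[0,T)$, with $\|G\|=m$ and $\gamma(G)<\varepsilon$, that is not the data of any model.
\end{thm}

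\begin{proof}
If $\|G\|<1$, the Neumann series solves (\ref{marchenko}), and Theorem~\ref{thm-range} applies.

\emph{Construction.} Choose an integer $L$ with $m^{2L}>2L$, and put $\eta=T/(2L+2)$. By Rudin's theorem \cite{Ru}, there is a compact set $E\subset\real$, linearly independent over $\mathbb Q$, that carries a probability measure $\sigma$ with $\hat\sigma(i\omega)\to0$ as $|\omega|\to\infty$. Such a measure is continuous, and $E$ is Lebesgue null because $E-E$ contains no neighbourhood of $0$. After an affine change, $E\subset[0,\eta]$. Each element of the group generated by $E-E$ then has a unique expression $\sum_{y\in E}n_yy$ with integers $n_y$ of sum zero. Call $\sum|n_y|$ its \emph{length}.

Define functions on $E$ by $p_0=q_0=1$ and
\[
p_{j+1}(x)=p_j(x)+e^{iN_jx}q_j(x),\qquad q_{j+1}(x)=p_j(x)-e^{iN_jx}q_j(x).
\]
The Fourier transforms of $p_j\,d\sigma$ and $q_j\,d\sigma$ vanish at infinity. So if $N_j$ grows fast enough, they all have supremum less than $2$. But $|p_j|^2+|q_j|^2=2^{j+1}$. Thus a real or imaginary part of one of these two measures has norm at least $2^{(j-3)/2}$. Take $j$ large and rescale. This gives a real continuous measure $G$ on $E$ with $\|G\|=m$ and $\sup|\hat G(i\omega)|<\varepsilon$.

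\emph{The Neumann series diverges.} Let $I=[0,T)$ and $A=K_I^*K_I$. Then $A^n\delta_0$ is obtained from the product measure $G^{\otimes2n}$ as follows. Restrict to the tuples for which the walk with steps $y_1,-y_1',\dots,y_n,-y_n'$ stays in $I$, and push forward by the sum $\sum(y_i-y_i')$. Almost every tuple has distinct entries. For such tuples the sum has length exactly $2n$ and determines the set of entries, hence also the sign of the density of $G^{\otimes 2n}$ with respect to $|G|^{\otimes 2n}$. So there is no cancellation, and
\[
\|A^n\delta_0\|=m^{2n}\Pr(\text{the walk stays in }I),
\]
where the entries are independent with law $|G|/m$.

Group the symmetric increments $y_i-y_i'$ into blocks of $L$. A block has nonnegative sum with probability at least $1/2$, and in that event some cyclic rotation of it has all partial sums nonnegative. So all partial sums are nonnegative with probability at least $1/(2L)$, and likewise nonpositive. Require the former if the block starts at a position at most $L\eta$, and the latter otherwise. The walk then stays in $[0,(2L+1)\eta]\subset I$. Hence
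\begin{equation}\label{diverge}
\|A^{nL}\delta_0\|\ge\bigl(m^{2L}/(2L)\bigr)^n\longrightarrow\infty .
\end{equation}

\emph{There is no solution.} Let $E_n$ be the compact set of elements of length at most $2n$. Fix $N>2n$ and $x\in\real$. The tuples of $2N$ entries whose sum lies in $E_n-x$ form a null set for $|G|^{\otimes2N}$. To see this, fix one such tuple, if there is any. Almost every tuple has distinct entries, none of which occurs in the fixed one. The two sums then differ by an element of length at least $2N>4n$, so they cannot both lie in $E_n-x$. By Fubini's theorem, $|A^N\varphi|(E_n)=0$ for every $\varphi\in\M(I)$.

If $\varphi$ solved (\ref{marchenko}), then $\varphi=\sum_{j<N}A^j\delta_0+A^N\varphi$. Restriction to $E_n\setminus E_{n-1}$ would give $\|\varphi\|\ge\|A^n\delta_0\|$ for all $n\geq1$, contrary to (\ref{diverge}). By Theorem~\ref{thm-range}, $G$ is not the data of a model.
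\end{proof}

\section{Proof of Theorem~\ref{thm-forward}}\label{sec-proof}

The formula is first proved as an identity of power series in a coupling constant $\lambda$. A sign $\kappa=\pm1$ is carried along, so that the same identity supplies its own majorant.

Replace $R$ by $\lambda R$, and multiply the upper right entry of $N$ by $\kappa$. Let $c^\kappa_{p,q}(r)$ be the coefficient of $z^q$ in $(r+z)^p(1+\kappa rz)^{-p}$. The polynomial $c^{-1}_{p,q}$ has as coefficients the absolute values of those of $c_{p,q}$. In this section the atoms of $R$ need not lie in $(-1,1)$.

\subsection{An identity of power series}

Fix $s>0$. Let $y=(y_1,y_2)^\top$ solve the modified equation (\ref{volterra}), and put $f(x)=e^{sx}y_2(x)/y_1(x)$. By (\ref{peano}), $f$ is holomorphic in $\lambda$ near $0$, with $|f|\le1/2$ uniformly in $x$. It vanishes for $x\ge T$, and $f(0-)=\hat b(s)/\hat a(s)$. Equation (\ref{volterra}) gives
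\[
df=sf\,dx-\lambda(1-\kappa f^2)\,dR_c\ \text{ off the atoms},\qquad
f(x-)=\frac{\lambda r_x+f(x)}{1+\kappa\lambda r_xf(x)} .
\]
Observe that
\[
f(x-)^p=\sum_qc^\kappa_{p,q}(\lambda r_x)f(x)^q,\qquad
p\,z^{p-1}(1-\kappa z^2)=\sum_{q\ne p}(c^\kappa_{p,q})'(0)z^q .
\]
For $p\geq1$, integrate over $x'>x$ the differential of the function
\[
x'\longmapsto e^{-sp(x'-x)}f(x')^p\prod_{x<\xi\le x'}c^\kappa_{p,p}(\lambda r_\xi).
\]
The terms in $dx'$ cancel, as does the term $q=p$ at each jump. What remains is
\begin{equation}\label{step}
f(x)^p=\sum_{q\ne p}\int_{x'>x}e^{-sp(x'-x)}\Bigl(\prod_{x<\xi<x'}c^\kappa_{p,p}(\lambda r_\xi)\Bigr)f(x')^q\ c^\kappa_{p,q}[\lambda R](dx').
\end{equation}
For fixed $p$, the series converges uniformly for small $\lambda$, because $\sum_{q\ne p}|c^\kappa_{p,q}(r)|2^{-q}=O(|r|)$. So (\ref{step}) is an identity of power series in $\lambda$.

Start from $p=1$ and $x=0-$, and substitute (\ref{step}) into itself repeatedly. A branch ends when it reaches $q=0$. Each substitution contributes a factor $\lambda^{|p-q|}$, so only finitely many transit sequences affect any given power of $\lambda$. The exponential factors multiply to $e^{-s\langle k\rangle}$, and the products multiply to the weight $w^\kappa(k)$ formed from $c^\kappa_{p,p}$ and $\lambda R$. Hence, as power series,
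\begin{equation}\label{formal}
\frac{\hat b(s)}{\hat a(s)}=\sum_{(k_0,\dots,k_n)}\int_{x_1<\dots<x_n}e^{-s\langle k\rangle}\,w^\kappa(k)\prod_{j=1}^nc^\kappa_{k_{j-1},k_j}[\lambda R](dx_j).
\end{equation}

\subsection{Convergence}

Compare (\ref{formal}) for the pair $(\kappa,R)=(1,R)$ with (\ref{formal}) for $(-1,|R|)$. When expanded in powers of $\lambda$, the second has nonnegative terms and majorizes the first term by term.

In both cases, and for $|\lambda|\le2$, the measure $|a-1|$ is dominated by a single finite measure on $(0,\infty)$. So $|\hat a(s)-1|\le1/2$ for all $|\lambda|\le2$ once $s$ is large. Both left sides are then holomorphic in $|\lambda|<2$, and their Taylor series converge at $\lambda=1$.

Convergence of the majorant shows that the right side of (\ref{forward}) converges absolutely in the norm weighted by $e^{-st}$, and hence on each bounded interval. The identity for $(1,R)$ then shows that its Laplace transform is $\widehat{G_R}(s)$ for all large $s$. This proves (\ref{forward}).\qed

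\section{Conclusions}

\subsection{The shape of the data}

For a fixed recording time, the purely singular data of all atomic models form the convex set $\{\gamma<1\}$, which is open among delta trains. The finitely layered models are dense among atomic models, so their data form a dense subset of it. A measured delta train therefore needs no projection onto the range. If it is strictly passive, it is exactly the data of one layered medium, given by (\ref{inverse}), and Theorem~\ref{thm-stable} bounds the distance from that medium to the true one in terms of the variations of the two.

\subsection{Limits of the results}

For singular continuous data, the criterion of Theorem~\ref{thm-range} is a solvability condition rather than an inequality. Theorem~\ref{thm-counter} shows that no positive threshold for the gain can replace it, and that the threshold $1$ for the total variation cannot be raised. Impedances of unbounded variation, whose responses need not be measures, are not treated here.

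\end{document}
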